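\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\rv}[1]{\bm{\mathsf{#1}}}
\newcommand{\rs}[1]{\mathsf{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bPi}{\bm{\Pi}}
\newcommand{\bSig}{\bm{\Sigma}}
\newcommand{\numax}{\nu_{\max}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The High-SNR Capacity of Oversampled\\ Noncoherent Rayleigh Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the capacity at high signal-to-noise ratio (SNR) of a continuous-time Rayleigh-fading channel whose realizations are unknown to both terminals, when the receiver takes $L$ samples per symbol. For block fading with $N$ symbols per block and a fading covariance of rank $Q<N$, D\"orpinghaus \emph{et al.} (2014) showed that $L=2$ gives a capacity pre-log of at least $1-1/N$. We prove that the pre-log equals $\min\{1-1/N,(L-Q/N)^+\}$ for all $N\ge2$, $Q$, and $L$. Whenever it is positive, we determine capacity up to a term that vanishes with growing SNR. For $Q\le(L-1)N+1$, the constant term and an asymptotically optimal input are explicit. We then remove the two idealizations in this model. Without the finite-rank approximation, every fixed $L$ gives pre-log zero, while the unsampled output gives exactly $1-1/N$. Without the block structure, i.e., for stationary fading with an arbitrary power spectral density, the pre-log is $\min\{1,L\mu\}$, where $\mu$ is the measure of the set on which the spectrum of the sampled fading vanishes. In particular, two samples per symbol attain the coherent pre-log whenever the Doppler bandwidth does not exceed the symbol rate. The same theorem gives the pre-log of stationary fading channels with several receive antennas.
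\end{abstract}

\section{Introduction}

We consider communication over a continuous-time, frequency-flat Rayleigh-fading channel in the noncoherent setting, where the terminals know the law of the fading but not its realization. At high signal-to-noise ratio (SNR), the cost of this ignorance shows first in the \emph{pre-log}, the limiting ratio of capacity to the logarithm of the SNR, and next in the constant term of the capacity expansion.

Both terms are known when the fading is constant over blocks of $N$ symbols \cite{HM,ZT,YDR}. Less is known when it varies within a block. Liang and Veeravalli \cite{LV} showed that one matched-filter sample per symbol gives the pre-log $1-Q/N$, where $Q$ is the rank of the fading covariance within a block. With $n_R$ independent receive antennas, the pre-log is $\min\{1-1/N,n_R(1-Q/N)\}$ under a mild condition on that covariance \cite{Mor,YDMR}; see \cite{Kol,KZ} for several transmit antennas. These works leave the constant term undetermined.

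For stationary fading and one sample per symbol, Lapidoth \cite{Lap} proved under a peak constraint that the pre-log is the measure of the set on which the power spectral density (PSD) vanishes. Chen and Veeravalli \cite{CV} extended this to block-stationary fading. The corresponding problem with several receive antennas is listed as open in \cite{AKG}.

D\"orpinghaus, Koliander, Durisi, Riegler, and Meyr \cite{DKDRM} discovered that symbol-rate sampling is itself a source of loss. In the model of \cite{LV} with $Q<N$, they proved that two samples per symbol give a pre-log of at least $1-1/N$. Their result is a lower bound on the first-order term. It also relies on two idealizations: the fading is renewed in every block, and its expansion within a block is truncated to $Q$ terms.

\subsubsection*{Contributions}
Let $L$ be the number of samples per symbol, with $L=\infty$ standing for the unsampled output.
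\begin{itemize}
\item For the model of \cite{DKDRM}, Theorem~\ref{thm:block} gives the pre-log for all $N\ge2$, $Q$, and $L$, and the capacity up to $o(1)$ whenever the pre-log is positive. The constant term is explicit for $Q\le(L-1)N+1$, which includes the whole range treated in \cite{DKDRM}. In the remaining range it is given by a variational formula.
\item Theorem~\ref{thm:exact} removes the truncation. The pre-log is then zero for every fixed $L$, and $1-1/N$ for $L=\infty$.
\item Theorem~\ref{thm:stat} removes the block structure. It gives the pre-log for stationary vector-valued Gaussian fading with an arbitrary PSD, which covers both oversampling and receive diversity.
\end{itemize}

\subsubsection*{Proof Techniques}
The converses use duality \cite{LM}. For Theorem~\ref{thm:block}, the noiseless output lies on an algebraic variety that may be singular. We remove the singularities by giving the receiver a weak additional observation, and show that the constant term is continuous as this observation fades out. The optimal input combines a Jeffreys-type prior (cf.\ \cite{CB}) for its direction with the Beta law of \cite{YDR} for its norm.

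As in \cite{Mor}, achievability uses the fact that the noiseless channel equations are linear in the reciprocals of the symbols. For stationary fading, one must show that these equations have as few solutions as a dimension count permits. We prove this using the von Neumann dimension of stationary random subspaces. One step is an infinite-dimensional version of the perturbation argument of Flanders \cite{Fla} for matrix spaces of bounded rank.

\subsubsection*{Related Results}
The upper bound $1-1/N$ on the pre-log in Theorem~\ref{thm:block} is, on its own, a standard consequence of revealing part of the fading to the receiver; bounds of this type appear in \cite{YDMR,Kol}. Under a peak constraint, the converse part of Theorem~\ref{thm:stat} can be deduced from \cite{CV}. Oversampling gains for Wiener phase noise are established in \cite{GK}. A recent geometric analysis \cite{Xio} finds the pre-log of spatially sparse block-fading channels. Finally, a pre-log formula for stationary multiple-antenna channels is stated in \cite{SS}. With one transmit antenna it does not grow with the number of receive antennas, so it is incompatible with Corollary~\ref{cor:stat} below.

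\subsubsection*{Notation}
Vectors and matrices are boldface, and random quantities are sans serif. We write $[a:b]=\{a,\dots,b\}$, $x^+=\max\{x,0\}$, and $\sinc(x)=\sin(\pi x)/(\pi x)$. Logarithms are natural, $\psi$ is the digamma function, $h(\cdot)$ is differential entropy, and $D(\cdot\|\cdot)$ is relative entropy. The SNR is $\rho\ge1$. The letter $\gamma$ denotes a finite positive constant that may change from line to line and depends neither on $\rho$ nor on the input.

\section{System Model}

\subsection{The Oversampled Input-Output Relation}
As in \cite{DKDRM}, the received signal is
\begin{equation}
\rs y(t)=\sqrt\rho\,\rs h(t)\sum_k \rs x_k\,p(t-(k-1)T_S)+\rs w(t).
\end{equation}
Here $p$ is the unit-energy rectangular pulse on $(0,T_S)$, $\rs w(t)$ is white proper complex Gaussian noise of unit spectral density, and $\rs h(t)$ is a zero-mean proper complex Gaussian process. Input, fading, and noise are independent.

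The receiver integrates $\rs y(t)$ over consecutive intervals of length $T_S/L$. After normalization it obtains
\begin{equation}\label{eq:samples}
\rs y_i=\sqrt\rho\,\rs x_{\lceil i/L\rceil}\rs h_i+\rs w_i,\qquad
\rs h_i=\frac{\sqrt L}{T_S}\int_{(i-1)T_S/L}^{iT_S/L}\rs h(t)\,dt,
\end{equation}
with i.i.d.\ $\mc{CN}(0,1)$ noise. Collecting the $L$ samples of each symbol in a vector gives
\begin{equation}\label{eq:io}
\rv y_k=\sqrt\rho\,\rs x_k\rv h_k+\rv w_k .
\end{equation}
We stack $N$ consecutive symbols into $\rv x\in\C^N$ and $\rv y,\rv h,\rv w\in\C^n$, where $n=LN$. For $L=\infty$, the receiver observes $\rs y(t)$ itself.

\subsection{Fading Models and Capacity}
In the first two models, the fading is i.i.d.\ across blocks of length $T=NT_S$, with $N\ge2$.
\begin{itemize}
\item[(F1)] \emph{Finite rank} \cite{LV,DKDRM}. Within a block, $\rs h(t)=\sum_{m=-M}^M\sigma_m\rs s_me^{j2\pi mt/T}$, where $\sigma_m>0$, $Q=2M+1$, and $\rv s\sim\mc{CN}(\mb 0,\mb I_Q)$.
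\item[(F2)] \emph{No truncation.} Within a block, $\rs h(t)$ is stationary with a nonzero PSD $S_{\rs h}$ supported in $[-\numax,\numax]$. Model (F1) is derived in \cite{DKDRM} as an approximation of this one.
\item[(F3)] \emph{No blocks.} The process $\rs h(t)$ is stationary on the whole line, with an arbitrary nonzero integrable PSD $S_{\rs h}$.
\end{itemize}
For (F1) and (F2), capacity and pre-log are
\begin{equation}\label{eq:cap}
C(\rho)=\frac1N\sup_{\E\|\rv x\|^2\le N}I(\rv x;\rv y),\qquad \chi=\lim_{\rho\to\infty}\frac{C(\rho)}{\log\rho}.
\end{equation}
For (F3), one first lets $N\to\infty$ in the definition of $C(\rho)$. Our bounds hold for both the upper and the lower limit in $N$.

\subsection{A Duality Bound}
For every distribution $R$ on the output space, $I(\rv x;\rv y)\le\E[D(P_{\rv x}\|R)]$, where $P_{\mb x}$ is the output law for the input $\mb x$ \cite{LM}. The following lemma, proved in Appendix~\ref{app:dual}, will be used for all three models.

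\begin{lem}\label{lem:dual}
In \eqref{eq:io}, let $\rv h\sim\mc{CN}(\mb0,\bSig)$, where $\bSig$ has diagonal entries at most $\sigma^2$. Put $\mb X=\diag(\mb x)\otimes\mb I_L$ and $t_i=\rho^{-1}+|X_{ii}|^2$. Let $\alpha\in(0,1)$.

(a) For each $\eta>0$ there are a distribution $R$ and a constant $\gamma=\gamma(\alpha,\eta,\sigma)$ such that, for all $\mb x$,
\[
D(P_{\mb x}\|R)\le n\log\rho+\sum_{i=1}^n\big((1-\alpha)\log t_i+\eta t_i+\gamma\big)-\log\det(\mb I+\rho\mb X\bSig\mb X^H).
\]

(b) If $\bSig$ has at most $b$ eigenvalues below $\epsilon\in(0,1]$ and $\E\|\rv x\|^2\le N$, then
$I(\rv x;\rv y)\le(b+\alpha n)\log\rho+n\gamma(\alpha,\epsilon,\sigma)$.
\end{lem}

\section{Block Fading of Finite Rank}

\subsection{The Input-Output Relation in Matrix Form}
Under (F1) and for finite $L$,
\[
\rs h_i=\sum_{m=-M}^Mp_m\rs s_me^{j2\pi mi/n},\qquad p_m=\sigma_mL^{-1/2}e^{-j\pi m/n}\sinc(m/n).
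\]
Thus $\rv h_k=\mb A_k\rv s$ with $L\times Q$ matrices $\mb A_k$, which we stack into $\mb A$. Since $p_m\ne0$ for $|m|<n$, the Vandermonde structure shows that any $Q$ rows of $\mb A$ are linearly independent if $Q\le n$, and that $\mb A$ has rank $n$ if $Q\ge n$.

For $L=\infty$, we project the output in the $k$th symbol interval onto the span of the $Q$ linearly independent functions $p(t-(k-1)T_S)e^{j2\pi mt/T}$. This yields a sufficient statistic of the same form, with invertible $Q\times Q$ matrices $\mb A_k$ and $n=NQ$. In this case $p$ may be any unit-energy pulse supported on $(0,T_S)$.

In all cases,
\begin{equation}\label{eq:bil}
\rv y=\sqrt\rho\,\rv z+\rv w,\qquad \rv z=\mb B(\rv x)\rv s,\qquad
\mb B(\mb x)=\begin{pmatrix}x_1\mb A_1\\ \vdots\\ x_N\mb A_N\end{pmatrix}.
\end{equation}
Write $\Lambda(\mb x)=\log\det(\mb B(\mb x)^H\mb B(\mb x))$. For a unit vector $\mb u\in\C^N$ and $\mb v\in\C^Q$, let $\Delta(\mb u,\mb v)$ be the determinant, in an orthonormal basis of $\mb u^\perp$, of the Hermitian form
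\begin{equation}\label{eq:form}
\dot{\mb u}\mapsto\min_{\dot{\mb v}\in\C^Q}\|\mb B(\dot{\mb u})\mb v+\mb B(\mb u)\dot{\mb v}\|^2,\qquad\dot{\mb u}\in\mb u^\perp .
\end{equation}
This form is the Fisher information about the input direction when the fading is a nuisance parameter. Define
\begin{equation}
\omega(\mb u)=\exp\E[\log\Delta(\mb u,\rv s)],\qquad K=\int\omega(\mb u)\,d\mb u,\qquad
\kappa=\min\{Q,N-1\},\qquad\theta=\frac{NQ}{\kappa},
\end{equation}
where $d\mb u$ is the uniform probability measure on the unit sphere.

\subsection{Capacity Analysis}

\begin{thm}\label{thm:block}
Under (F1), for every $L\in\{1,2,\dots,\infty\}$,
\begin{equation}\label{eq:prelog}
\chi=\min\Big\{1-\frac1N,\Big(L-\frac QN\Big)^+\Big\}.
\end{equation}
If $Q<LN$, then $C(\rho)=\chi\log\rho+c/N+o(1)$ with the following finite constant $c$.

(i) If $Q\le(L-1)N+1$, then
\begin{equation}\label{eq:c1}
c=\log K+(N-1)\log\frac{\theta}{e}+\log\frac{\Gamma(\kappa)}{\Gamma(N)\Gamma(Q)}+(Q-\kappa)(\psi(Q)-1).
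\end{equation}
The expansion is achieved by $\rv x=\rs r\rv u$ with independent $\rs r$ and $\rv u$. The unit vector $\rv u$ has density $\omega/K$. If $Q\le N-1$, then $\rs r^2=N$; otherwise $\rs r^2/\theta\sim\mathrm{Beta}(N-1,Q-N+1)$.

(ii) If $(L-1)N+1<Q<LN$, then
\begin{equation}\label{eq:c2}
c=\sup\Phi(\rv x),\qquad\Phi(\rv x)=h(\mb B(\rv x)\rv s)-\E[\Lambda(\rv x)]-n\log(\pi e),
\end{equation}
where the supremum is over inputs with $\E\|\rv x\|^2\le N$ and $\E[\Lambda(\rv x)]>-\infty$.
\end{thm}

As a check on \eqref{eq:c1}, take $\mb A_k=\mb I_Q$ in \eqref{eq:bil}. This is constant block fading with $Q$ receive antennas. Then $\log K=(N-1)\psi(Q)$, and \eqref{eq:c1} reduces to the constant in \cite[Th.~1]{YDR} for one transmit antenna.

\begin{IEEEproof}
If $Q\ge LN$, then $\bSig=\mb A\mb A^H$ is nonsingular. Lemma~\ref{lem:dual}(b) with $b=0$ and $\alpha\to0$ gives $\chi=0$.

Assume from now on that $Q<LN$. Put
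\[
d=\min\{LN,N+Q-1\},\qquad\lambda=(d-Q)/N>0 .
\]
Then $\lambda$ is the right-hand side of \eqref{eq:prelog}, and $d=N+Q-1$ in case (i), whereas $d=n$ in case (ii). We must show that $NC(\rho)-N\lambda\log\rho\to c$. We use two lemmas, proved in Appendices~\ref{app:rank} and~\ref{app:var}.

\begin{lem}\label{lem:rank}
The Jacobian of $(\mb x,\mb s)\mapsto\mb B(\mb x)\mb s$ has rank $d$ almost everywhere. In case (i), for almost every $(\mb x,\mb s)$, the equation $\mb B(\mb x')\mb s'=\mb B(\mb x)\mb s$ implies $(\mb x',\mb s')=(\zeta\mb x,\mb s/\zeta)$ for some $\zeta\in\C$. Both statements hold with $d=N+Q-1$ for arbitrary matrices $\mb A_k$ of full column rank.
\end{lem}

\begin{lem}\label{lem:var}
Let $\mc V\subseteq\C^n$ be an irreducible algebraic variety of dimension $d$. Let $\rv z\in\mc V$ have density $q$ with respect to $2d$-dimensional Hausdorff measure, let $R_\rho$ be the law of $\sqrt\rho\,\rv z+\rv w$, and put
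\[
F_\rho(\mb z)=D\big(\mc{CN}(\sqrt\rho\,\mb z,\mb I)\,\|\,R_\rho\big)-d\log\frac{\rho}{\pi e},\qquad\mb z\in\mc V.
\]

(a) If $\E|\log q(\rv z)|<\infty$, then $\liminf_{\rho\to\infty}\E[F_\rho(\rv z)]\ge-\E[\log q(\rv z)]$.

(b) $F_\rho(\mb z)\le\gamma-\log\inf\{q(\mb z'):\mb z'\in\mc V,\ \|\mb z'-\mb z\|^2\le1/\rho\}$.

(c) If $\mb z_\rho\to\mb z$, where $\mb z$ is a smooth point at which $q$ is continuous and positive, then $\limsup_{\rho\to\infty}F_\rho(\mb z_\rho)\le-\log q(\mb z)$.
\end{lem}

\subsubsection*{The output density in case (i)}
Let $\mc V$ be the closure of the set of noiseless outputs. By Lemma~\ref{lem:rank}, it is an irreducible variety of dimension $d$. Choose a unit representative $\mb u$ for each point of the projective space $\C\mathbb P^{N-1}$. The parametrization $\mb z=\mb B(\mb u)\mb v$ is then one-to-one almost everywhere.

We equip $\C\mathbb P^{N-1}$ with the Fubini--Study volume, whose total mass is $\pi^{N-1}/\Gamma(N)$. The volume factor of the parametrization is the Gram determinant of $(\dot{\mb u},\dot{\mb v})\mapsto\mb B(\dot{\mb u})\mb v+\mb B(\mb u)\dot{\mb v}$ on $\mb u^\perp\times\C^Q$. By the Schur complement formula, it equals $e^{\Lambda(\mb u)}\Delta(\mb u,\mb v)$.

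On the product of the two unit spheres, this Gram determinant is real analytic and not identically zero, so its logarithm is integrable (see \cite{Mor}). Both factors are bounded above there, and $\Delta(\mb u,\zeta\mb v)=|\zeta|^{2(N-1)}\Delta(\mb u,\mb v)$. Hence $\Lambda$ and $\log\Delta$ are separately integrable, $\omega$ is bounded, and $0<K<\infty$.

Under the input in (i), $\rv v=\rs r\rv s$ is isotropic and independent of $\rv u$. By the Beta--Gamma identity, $\|\rv v\|^2$ is Gamma distributed with shape $\kappa$ and scale $\theta$. The area formula shows that $\rv z$ has the density
\begin{equation}\label{eq:q}
q(\mb B(\mb u)\mb v)=\frac{\Gamma(N)\Gamma(Q)}{\pi^d\,\Gamma(\kappa)\,\theta^\kappa}\cdot\frac{\omega(\mb u)}{K}\cdot
\frac{\|\mb v\|^{2(\kappa-Q)}e^{-\|\mb v\|^2/\theta}}{e^{\Lambda(\mb u)}\Delta(\mb u,\mb v)},
\end{equation}
and $\E|\log q(\rv z)|<\infty$.

For $\mb x=r\mb u$, define $\Psi(\mb x)=-\E[\log q(\mb B(\mb x)\rv s)]-\Lambda(\mb x)-d\log(\pi e)$. We insert \eqref{eq:q} and use $\E\log\|\rv s\|^2=\psi(Q)$ and $\Lambda(\mb x)=\Lambda(\mb u)+Q\log r^2$. All dependence on $\mb u$ cancels. Since $\theta=N$ whenever $\kappa<N-1$, we obtain
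\begin{equation}\label{eq:Psi}
\Psi(\mb x)=c+(N-1-\kappa)\log\frac{r^2}{N}+\kappa\Big(\frac{r^2}{N}-1\Big)\le c+\lambda(r^2-N).
\end{equation}
Conditioned on $\mb x$, the information that $\rv y$ carries about $\rv z$ is $\log\det(\mb I+\rho\mb B(\mb x)^H\mb B(\mb x))$. Therefore
\begin{equation}\label{eq:golden}
D(P_{\mb x}\|R_\rho)-N\lambda\log\rho=\E[F_\rho(\mb B(\mb x)\rv s)]-d\log(\pi e)-\log\det\big(\rho^{-1}\mb I+\mb B(\mb x)^H\mb B(\mb x)\big).
\end{equation}

\subsubsection*{Lower bound on $C(\rho)$}
In case (i), the proposed input satisfies $\E[\rs r^2]=N$, and either $\rs r^2=N$ or $\kappa=N-1$. Hence $\E[\Psi(\rv x)]=c$. Average \eqref{eq:golden} over this input, whose output law is $R_\rho$. Lemma~\ref{lem:var}(a) and monotone convergence give $\liminf(I(\rv x;\rv y)-N\lambda\log\rho)\ge c$.

In case (ii), $h(\rv y)\ge n\log\rho+h(\rv z)$. For every input allowed in \eqref{eq:c2}, monotone convergence gives
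\[
h(\rv y|\rv x)=n\log(\pi e)+Q\log\rho+\E[\Lambda(\rv x)]+o(1).
\]
So the same lower limit is at least $\Phi(\rv x)$. To see that $c>-\infty$, take $\rv x\sim\mc{CN}(\mb0,\mb I)$. A polynomial image in $\C^n$ of a standard Gaussian vector has differential entropy larger than $-\infty$ if the Jacobian has rank $n$ somewhere: condition on all but $n$ suitable variables and apply \cite[Lems.~7--9]{Kol}. Lemma~\ref{lem:rank} supplies the rank condition.

\subsubsection*{Splitting the input space}
For $\mc E\subseteq\C^N$, let
\[
m(\mc E)=\limsup_{\rho\to\infty}\ \sup\big\{I(\rv x;\rv y)-N\lambda\log\rho-\lambda(\E\|\rv x\|^2-N)\big\},
\]
where the supremum is over inputs of finite power taking values in $\mc E$. Let the sets $\mc E_i$ form a finite partition of $\C^N$, and let $\rs j$ index the set containing $\rv x$. We have $I(\rv x;\rv y)\le H(\rs j)+I(\rv x;\rv y|\rs j)$. Also, $H(\rs j)+\E[m_{\rs j}]\le\log\sum_ie^{m_i}$ for any real numbers $m_i$. Consequently,
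\begin{equation}\label{eq:split}
\limsup_{\rho\to\infty}\big(NC(\rho)-N\lambda\log\rho\big)\le\log\sum_ie^{m(\mc E_i)}.
\end{equation}
It thus suffices to find partitions in which one set has $m\le c$ and the others have arbitrarily negative $m$.

\subsubsection*{Upper bound in case (i)}
Suppose first that the $\mb A_k$ are arbitrary matrices of full column rank. Then $\mc V$ is the image of the set of matrices $\mb x\mb s^T$ under an injective linear map, so it is smooth away from the origin. The quantities $e^{\Lambda(\mb u)}$, $\omega(\mb u)$, $\Delta(\mb u,\mb v)/\|\mb v\|^{2(N-1)}$, and $\|\mb B(\mb u)\mb v\|/\|\mb v\|$ are continuous and bounded away from zero and infinity. Hence $q$ is continuous on $\mc V\setminus\{\mb0\}$, and
\[
q(\mb z)\ge\gamma^{-1}\|\mb z\|^{-2(d-\kappa)}e^{-\gamma\|\mb z\|^2}.
\]
Lemma~\ref{lem:var}(b) gives
\begin{equation}\label{eq:env}
F_\rho(\mb z)\le(d-\kappa)\log(\rho^{-1}+\|\mb z\|^2)+\gamma(1+\|\mb z\|^2).
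\end{equation}
The log-determinant in \eqref{eq:golden} is at least $Q\log(\rho^{-1}+r^2)-\gamma$, where $r=\|\mb x\|$. Since $d-\kappa\ge Q$, Jensen's inequality shows that \eqref{eq:golden} is at most $\gamma(1+r^2)$. Given an input of power $P$, apply this bound at SNR $1+\rho P$ to the correspondingly rescaled input, which has power at most one. This yields
\begin{equation}\label{eq:crude}
I(\rv x;\rv y)\le N\lambda\log(1+\rho\,\E\|\rv x\|^2)+\gamma .
\end{equation}
By \eqref{eq:crude}, both $m(\{r<\delta\})$ and $m(\{r>1/\delta\})$ tend to $-\infty$ as $\delta\to0$.

Now let $\mb x_\rho\to\mb x$ within the compact set $\{\delta\le r\le1/\delta\}$. Apply Lemma~\ref{lem:var}(c) for each $\mb s\ne\mb0$, and then the reverse Fatou lemma, which \eqref{eq:env} justifies. It follows that the upper limit of \eqref{eq:golden} along $\mb x_\rho$ is at most $\Psi(\mb x)$. By compactness, \eqref{eq:Psi}, and duality, $m(\{\delta\le r\le1/\delta\})\le c$. With \eqref{eq:split}, this proves the upper bound for matrices of full column rank.

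In general, replace each $\mb A_k$ by $\binom{\mb A_k}{\epsilon\mb I_Q}$. This gives the receiver additional observations, so capacity cannot decrease. The new matrices have full column rank; let $c_\epsilon$ be their constant \eqref{eq:c1}. As $\epsilon\downarrow0$, their form \eqref{eq:form} decreases to that of the original matrices, because the infima over $\epsilon$ and $\dot{\mb v}$ commute. By monotone convergence, the same holds for $\omega$ and $K$. Thus $c_\epsilon\downarrow c$, which completes case (i).

\subsubsection*{Upper bound in case (ii)}
Apply Lemma~\ref{lem:dual}(a) with $\alpha=1/(2n)$ and $\eta=\lambda/(4L)$. Choose a set $\mc I$ of $Q$ indices that omits an index at which $t_i$ is smallest. Every $Q\times Q$ principal submatrix of $\bSig$ is nonsingular, so
\[
\log\det(\mb I+\rho\mb X\bSig\mb X^H)\ge\sum_{i\in\mc I}\log(\rho t_i)-\gamma .
\]
Consequently,
\begin{align}
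D(P_{\mb x}\|R)-N\lambda\log\rho&\le\tfrac12\log t_{\min}+(n-Q-1)\log t_{\max}+\eta\textstyle\sum_it_i+\gamma\notag\\
&\le\tfrac12\log\big(\rho^{-1}+\min_k|x_k|^2\big)+\tfrac\lambda2\|\mb x\|^2+\gamma .\label{eq:bad}
\end{align}
Together with the lower bound, this shows that $c<\infty$. Let $\mc E_\delta=\{\mb x:\min_k|x_k|\ge\delta,\ \|\mb x\|\le1/\delta\}$. By \eqref{eq:bad}, $m(\C^N\setminus\mc E_\delta)\to-\infty$ as $\delta\to0$.

Take a sequence of SNRs, and of inputs $\rv x_\rho$ in $\mc E_\delta$, along which $m(\mc E_\delta)$ is approached. After passing to a subsequence, $\rv x_\rho$ converges in law to some $\rv x$. We have
\[
I(\rv x_\rho;\rv y)-N\lambda\log\rho\le h(\rv y/\sqrt\rho)-\E[\Lambda(\rv x_\rho)]-n\log(\pi e).
\]
The function $\Lambda$ is continuous on the compact set $\mc E_\delta$. Moreover, $\rv y/\sqrt\rho$ converges to $\mb B(\rv x)\rv s$ in law, and its second moment converges too. Lower semicontinuity of relative entropy with respect to $\mc{CN}(\mb0,\mb I)$ gives $\limsup h(\rv y/\sqrt\rho)\le h(\mb B(\rv x)\rv s)$. Hence $m(\mc E_\delta)\le\Phi(\rv x)-\lambda(\E\|\rv x\|^2-N)$.

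Finally, $\Phi(\zeta\rv x)=\Phi(\rv x)+N\lambda\log\zeta^2$ for $\zeta>0$. Therefore
\[
\Phi(\rv x)\le c+N\lambda\log(\E\|\rv x\|^2/N)\le c+\lambda(\E\|\rv x\|^2-N).
\]
So $m(\mc E_\delta)\le c$, and \eqref{eq:split} completes the proof.
\end{IEEEproof}

\section{Block Fading Without Truncation}

The next result shows that the gain from a fixed oversampling factor in block fading depends on the finite-rank approximation, whereas the pre-log of the unsampled channel does not.

\begin{thm}\label{thm:exact}
Under (F2), $\chi=0$ for every finite $L$, and $\chi=1-1/N$ for $L=\infty$.
\end{thm}

\begin{IEEEproof}
For finite $L$ and coefficients $\xi_i$ that are not all zero,
\begin{equation}\label{eq:nonsing}
\E\Big|\sum_{i=1}^n\xi_i\rs h_i\Big|^2=\frac1L\int\Big|\sum_{i=1}^n\xi_ie^{j2\pi\nu iT_S/L}\Big|^2\sinc^2\!\Big(\frac{\nu T_S}{L}\Big)S_{\rs h}(\nu)\,d\nu>0 .
\end{equation}
So $\bSig$ is nonsingular, and Lemma~\ref{lem:dual}(b) gives $\chi=0$. We turn to the unsampled channel.

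\subsubsection*{Lower bound on $\chi$}
Fix a positive integer $J$, and let the receiver form the samples \eqref{eq:samples} with $L=\lceil\rho^{1/(2J)}\rceil$. For large $\rho$ we have $L\ge J$. By \eqref{eq:nonsing}, the $J$th backward difference $\nabla^J\rs h_i$ has variance at most $\gamma L^{-2J}\le\gamma/\rho$.

Let $\rs u_k=1/\rs x_k$ be i.i.d.\ and uniform on the annulus $1\le|u|\le2$. For $k\in[2:N]$ and $i=(k-1)L+1$, the random variable
\[
\rs u_k\rs y_i+\rs u_{k-1}\sum_{l=1}^J(-1)^l\binom Jl\rs y_{i-l}
\]
equals $\sqrt\rho\,\nabla^J\rs h_i$ plus noise of bounded variance. Its second moment is therefore bounded, and
\[
h(\rs u_k|\rs u_{k-1},\rv y)\le\gamma-\E\log|\rs y_i|^2\le\gamma-\log(\rho/L).
\]
The last step holds because, given the input, $\rs y_i$ is Gaussian with variance at least $\rho/(\gamma L)$. The chain rule gives $I(\rv x;\rv y)\ge(N-1)\log(\rho/L)-\gamma$. Divide by $N\log\rho$, and let first $\rho$ and then $J$ tend to infinity.

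\subsubsection*{Upper bound on $\chi$}
Put $Q=\lceil\log\rho\rceil$. Write $\rs h=\rs h^{(1)}+\rs h^{(2)}$, where $\rs h^{(1)}$ consists of the first $Q$ Karhunen--Lo\`eve terms on $[0,T]$. The Taylor polynomial of degree $Q-1$ approximates $\rs h(t)$ with mean-square error at most $\gamma((2\pi\numax T)^Q/Q!)^2$. By optimality of the Karhunen--Lo\`eve expansion, $\E\int_0^T|\rs h^{(2)}(t)|^2dt\le1/\rho$ for large $\rho$.

Split the noise into two independent halves, and give the receiver the outputs $\rs y^{(1)}$ and $\rs y^{(2)}$ of the two fading components separately. They are conditionally independent given $\rv x$, so $I(\rv x;\rs y)\le I(\rv x;\rs y^{(1)})+I(\rv x;\rs y^{(2)})$. The last term is bounded, because the signal in $\rs y^{(2)}$ has bounded mean energy.

Let $\rv s\sim\mc{CN}(\mb0,\mb I_Q)$ be the normalized coefficients of $\rs h^{(1)}$. Put $\zeta=\|\rv s\|e^{j\phi}$ with an independent uniform phase $\phi$, and reveal $\rv s/\zeta$, which is independent of $\zeta$. Matched filtering then gives a sufficient statistic $\rv y'=\zeta\rv b+\rv w\in\C^N$. Here $\rv b$ is a function of $\rv x$ and $\rv s/\zeta$, and $\vartheta=\E\|\rv y'\|^2\le\gamma\rho$.

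We have $h(\zeta)=\log\pi+h(\|\rv s\|^2)\ge\log(\pi e)$. The entropy power inequality, applied in the direction of $\rv b$, gives
\[
h(\rv y'|\rv b)\ge N\log(\pi e)+\E\log(1+\|\rv b\|^2).
\]
Duality with the output density proportional to $\|\mb y\|^{-2}e^{-\|\mb y\|^2/\vartheta}$, and Jensen's inequality, now yield
\[
I(\rv x;\rs y^{(1)})\le(N-1)\log\vartheta+\E\log\frac{N+Q\|\rv b\|^2}{1+\|\rv b\|^2}+\gamma\le(N-1)\log\rho+\log Q+\gamma .
\]
Since $\log Q=o(\log\rho)$, the claim follows.
\end{IEEEproof}

\section{Stationary Fading}

We now allow $\{\rv h_k\}$ in \eqref{eq:io} to be any stationary zero-mean proper complex Gaussian process in $\C^L$ that has a matrix PSD $\mb S(\nu)$, $|\nu|\le1/2$. We assume that $\E[\rv h_0\rv h_0^H]$ is nonsingular. This loses no generality, because the receiver can project onto the range of this matrix.

\begin{thm}\label{thm:stat}
The capacity pre-log of this channel is
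\begin{equation}
\chi=\min\{1,\beta\},\qquad\beta=\int_{-1/2}^{1/2}\dim\ker\mb S(\nu)\,d\nu .
\end{equation}
\end{thm}

\begin{IEEEproof}
In this proof, $\gamma$ is also independent of $N$.

\subsubsection*{Upper bound on $\chi$}
Revealing the fading to the receiver gives $\chi\le1$. For $\epsilon\in(0,1]$, let $\beta_\epsilon$ be the integral over $\nu$ of the number of eigenvalues of $\mb S(\nu)$ in $[0,\epsilon]$. By Szeg\H{o}'s theorem for Hermitian block Toeplitz matrices with integrable symbol \cite{Til}, the covariance matrix of $\rv h$ has at most $N\beta_\epsilon+o(N)$ eigenvalues below $\epsilon$. Lemma~\ref{lem:dual}(b) gives $\chi\le\beta_\epsilon+\alpha L$. Now let $\alpha,\epsilon\to0$.

\subsubsection*{Lower bound on $\chi$}
Let $\mc H=\ell^2(\Z;\C^L)$. Let $\mc W\subseteq\mc H$ consist of the sequences whose Fourier transform lies in the range of $\mb S(\nu)$ for almost every $\nu$. Let $\bPi$ be the orthogonal projection onto $\mc W^\perp$, and let $\bPi_N$ be its $n\times n$ compression to the indices $[1:N]$.

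The symbol $\bPi(\nu)$ is the projection onto $\ker\mb S(\nu)$. Denoting its Fej\'er means by $\bar\bPi_N(\nu)$, we obtain by dominated convergence
\begin{equation}\label{eq:leak}
\frac1N\E[\rv h^H\bPi_N\rv h]=\int\tr\big(\bar\bPi_N(\nu)\mb S(\nu)\big)d\nu\to\int\tr\big(\bPi(\nu)\mb S(\nu)\big)d\nu=0 .
\end{equation}

For $\mb y\in\C^n$, let $\mb M(\mb y)$ be the $n\times N$ block-diagonal matrix with blocks $\mb y_1,\dots,\mb y_N$, and put $\mb G(\mb y)=\mb M(\mb y)^H\bPi_N\mb M(\mb y)$. Again let $\rs u_k=1/\rs x_k$ be i.i.d.\ and uniform on $1\le|u|\le2$. Then
\[
\mb M(\rv y)\rv u=\sqrt\rho\,\rv h+\tilde{\rv w},\qquad\tilde{\rv w}_k=\rs u_k\rv w_k .
\]
By \eqref{eq:leak}, $\E[\rv u^H(\mb I+\mb G(\rv y))\rv u]\le\gamma N$ for all $N\ge N_0(\rho)$. Bounding $h(\rv u|\rv y)$ by the cross entropy with $\mc{CN}(\mb0,(\mb I+\mb G(\rv y))^{-1})$ gives
\begin{equation}\label{eq:BA}
I(\rv x;\rv y)\ge\E\log\det(\mb I+\mb G(\rv y))-\gamma N .
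\end{equation}

We next remove the input and the noise from this determinant. For $\mb G\succeq\mb0$ and diagonal $\mb D$, expansion in principal minors shows that
\begin{equation}\label{eq:diag}
\det(\mb I+\mb D^H\mb G\mb D)\ge\det(\mb I+\mb G)\prod_k\min\{1,|D_{kk}|^2\}.
\end{equation}
Applying \eqref{eq:diag} with $\mb D=\diag(\rv x)$, we may replace $\rv y$ in \eqref{eq:BA} by $\sqrt\rho\,\rv h+\tilde{\rv w}$. By the Cauchy--Binet formula, $\det(\mb I+\mb G(\mb y))$ is a sum of squared moduli of polynomials in $\mb y$, so its logarithm is plurisubharmonic. Since $\tilde{\rv w}$ is circularly symmetric and independent of $\rv h$, deleting it does not increase the expectation.

Define an isometry $\mb V:\ell^2(\Z)\to\mc H$ by $(\mb V\varphi)_k=\varphi_k\rv h_k/\|\rv h_k\|$. Put $\mb T=\mb V^H\bPi\mb V$, and let $\mb T_N$ be its compression to $[1:N]$. Using \eqref{eq:diag} with $D_{kk}=\|\rv h_k\|$, we arrive at
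\[
I(\rv x;\rv y)\ge\E\log\det(\mb I+\rho\mb T_N)-\gamma N .
\]
Apply Jensen's inequality to the spectral measure of $\mb T$ at each vector of an orthonormal eigenbasis of $\mb T_N$. This gives $\log\det(\mb I+\rho\mb T_N)\ge\sum_{k=1}^N[\log(\mb I+\rho\mb T)]_{kk}$. By stationarity,
\begin{equation}\label{eq:spec}
C(\rho)\ge\E\big[[\log(\mb I+\rho\mb T)]_{00}\big]-\gamma .
\end{equation}

For a stationary random closed subspace $\mc X$ with orthogonal projection $\mb P_{\mc X}$, write $\Dim\mc X=\E\tr[\mb P_{\mc X}]_{00}$. This is its dimension per symbol. Since $\mb0\preceq\mb T\preceq\mb I$, the right-hand side of \eqref{eq:spec} divided by $\log\rho$ converges to $1-\Dim\ker\mb T$. The isometry $\mb V$ acts symbol by symbol and maps $\ker\mb T$ onto
\[
\mc U=\{\mb f\in\mc W:\ \mb f_k\in\C\rv h_k\text{ for all }k\}.
\]
So the pre-log is at least $1-\Dim\mc U$. The following lemma, proved in Appendix~\ref{app:gen}, completes the proof.

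\begin{lem}\label{lem:gen}
$\Dim\mc U\le(1-\beta)^+$.
\end{lem}
\end{IEEEproof}

The inputs used in the lower bound satisfy $|\rs x_k|\le1$. Hence Theorem~\ref{thm:stat} also holds under a peak constraint.

\begin{cor}\label{cor:stat}
(a) Under (F3) with finite $L$, $\chi=\min\{1,L\mu\}$, where $\mu$ is the measure of the subset of $[-1/2,1/2]$ on which the PSD of the samples $\{\rs h_i\}$ vanishes. If $S_{\rs h}$ is supported in $[-\numax,\numax]$, then
\[
\chi\ge\min\{1,(L-2\numax T_S)^+\},
\]
with equality if $S_{\rs h}$ is positive almost everywhere on that interval.

(b) A discrete-time channel with one transmit antenna and $n_R$ receive antennas, whose fading processes are independent copies of a stationary Gaussian process with a nonzero PSD vanishing on a set of measure $\mu$, has pre-log $\min\{1,n_R\mu\}$.
\end{cor}

\begin{IEEEproof}
In (a), $\E[\rv h_0\rv h_0^H]$ is nonsingular by \eqref{eq:nonsing}. The samples have the PSD
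\[
S_L(\nu)=T_S^{-1}\sum_{l\in\Z}S_{\rs h}\big((\nu+l)L/T_S\big)\sinc^2(\nu+l).
\]
The eigenvalues of $\mb S(\nu)$ are $S_L((\nu+l)/L)$, $l\in[0:L-1]$, so $\beta=L\mu$. In the bandlimited case, $S_L$ is supported, modulo one, on an interval of length $2\numax T_S/L$. It is positive almost everywhere there if $S_{\rs h}$ is positive almost everywhere on its band. In (b), $\mb S(\nu)$ is the scalar PSD times $\mb I_{n_R}$, so $\beta=n_R\mu$.
\end{IEEEproof}

\section{Conclusions}

For the finite-rank block-fading model, the lower bound $1-1/N$ of \cite{DKDRM} is the exact pre-log precisely when $Q\le(L-1)N+1$. In that range we have found the constant term and an input that attains it. For stationary bandlimited fading, two samples per symbol give the coherent pre-log $1$ whenever $2\numax T_S\le1$. By comparison, symbol-rate sampling gives $1-2\numax T_S$ when the PSD fills its band. Thus the benefit of oversampling does not depend on the block structure or on the truncation.

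Some questions remain. We have not solved the variational problem \eqref{eq:c2} in closed form. For $Q\ge LN$, and for models (F2) and (F3), we have determined only the pre-log. All results concern linear modulation with time-limited pulses, as in \cite{DKDRM}, and a single transmit antenna.

\appendices

\section{Proof of Lemma~\ref{lem:dual}}\label{app:dual}
We may assume $\sigma\ge1$. Put $\eta'=\eta/\sigma^2$, and let $R$ be the $n$-fold product of the density
\[
f(y)=\frac{(\eta'/\rho)^\alpha}{\pi\Gamma(\alpha)}|y|^{2(\alpha-1)}e^{-\eta'|y|^2/\rho}.
\]
Given $\mb x$, we have $\E|\rs y_i|^2\le\sigma^2\rho t_i$. Jensen's inequality gives
\[
-\E\log f(\rs y_i)\le\log\rho+(1-\alpha)\log t_i+\eta t_i+\gamma .
\]
Summing over $i$ and subtracting the Gaussian entropy $h(\rv y|\rv x=\mb x)$ proves (a).

For (b), let $\mb P$ be the projection onto the eigenvectors of $\bSig$ with eigenvalue below $\epsilon$. Then $\mb I\preceq\bSig/\epsilon+\mb P$. For positive semidefinite matrices, $\det(\mb I+\mb G_1+\mb G_2)\le\det(\mb I+\mb G_1)\det(\mb I+\mb G_2)$. Hence
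\begin{align*}
n\log\rho+\sum_i\log t_i&=\log\det(\mb I+\rho\mb X\mb X^H)\\
&\le\log\det(\mb I+\rho\mb X\bSig\mb X^H)+n\log(1/\epsilon)+\log\det(\mb I+\rho\mb X\mb P\mb X^H).
\end{align*}
The last term is at most $b\log\rho+\tr(\mb X\mb X^H)$. Insert this into (a) with $\eta=1$, use $-\log t_i\le\log\rho$, and average over the input.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:rank}}\label{app:rank}
Let $\mc F$ be the $Q$-dimensional column space of $\mb A$. Put $\mb h=\mb A\mb s$ and $\mc L(\mb h)=\{(\varphi_k\mb h_k)_k:\varphi\in\C^N\}$. Suppose that all $x_k$ and all $\mb h_k$ are nonzero, which holds almost everywhere. After dividing the $k$th block by $x_k$, the range of the Jacobian becomes $\mc F+\mc L(\mb h)$. Its rank is therefore
\[
N+Q-\dim(\mc F\cap\mc L(\mb h))\le d ,
\]
since the intersection contains $\mb h$. As minors are polynomials, it suffices to find one point of rank $d$.

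If all $\mb A_k$ have full column rank, then $\mb A_k\mb s'=\varphi_k\mb A_k\mb s$ forces $\mb s'\in\C\mb s$. So the rank is $N+Q-1$. This covers $L=\infty$.

For finite $L$, take $h_i=e^{-j2\pi Mi/n}$, and multiply the $i$th coordinate of every vector by $e^{j2\pi Mi/n}$. Then $\mc F$ is spanned by the tones $e^{j2\pi mi/n}$ with $m\in[0:Q-1]$. The space $\mc L(\mb h)$ is spanned by the sequences $e^{j2\pi a\lceil i/L\rceil/N}$ with $a\in[0:N-1]$. For $a\ne0$, this sequence contains only the tones with $m\equiv a\pmod N$, and each of them has the nonzero coefficient
\[
\frac1L\cdot\frac{1-e^{j2\pi m/N}}{1-e^{j2\pi m/n}} .
\]
The set $[Q:n-1]$ meets $\min\{n-Q,N-1\}$ nonzero residue classes modulo $N$. The corresponding sequences are linearly independent modulo $\mc F$. So the rank is at least $Q+\min\{n-Q,N-1\}=d$.

Finally, suppose that the rank is $N+Q-1$ at $(\mb x,\mb s)$ and that $\mb B(\mb x')\mb s'=\mb B(\mb x)\mb s$. Then all $x_k'$ are nonzero, and $\mb A\mb s'=((x_k/x_k')\mb h_k)_k$ lies in $\mc F\cap\mc L(\mb h)=\C\mb h$. Hence $x_k'/x_k$ equals a constant $\zeta$, and $\mb s'=\mb s/\zeta$.\hfill\IEEEQED

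\section{Proof of Lemma~\ref{lem:var}}\label{app:var}
We use the classical volume bounds for algebraic varieties \cite[Ch.~3]{Chi}: for $\mb z\in\mc V$ and $\epsilon>0$,
\begin{equation}\label{eq:lelong}
\frac{\pi^d}{d!}\epsilon^{2d}\le\vol\{\mb z'\in\mc V:\|\mb z'-\mb z\|\le\epsilon\}\le(\deg\mc V)\frac{\pi^d}{d!}\epsilon^{2d}.
\end{equation}
By doubling the radius, the upper bound extends to arbitrary centers, up to a constant factor. For $f\ge0$, put
\[
Z_f(\mb z,\mb w)=\rho^d\int_{\mc V}f(\mb z')e^{-\|\mb w+\sqrt\rho(\mb z-\mb z')\|^2}\,d\vol(\mb z').
\]
Then
\begin{equation}\label{eq:FZ}
F_\rho(\mb z)=d\log(\pi e)-n-\E\log Z_q(\mb z,\rv w).
\end{equation}
If $\mb z_\rho$ tends to a smooth point $\mb z$, the rescaled variety $\sqrt\rho(\mc V-\mb z_\rho)$ converges locally smoothly to the tangent space at $\mb z$. The integral of $e^{-\|\mb w-\cdot\|^2}$ over that space is $\pi^de^{-\|\mb w^\perp\|^2}$, where $\mb w^\perp$ is the normal component of $\mb w$. Note that $\E\|\rv w^\perp\|^2=n-d$.

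Restricting the integral to $\|\mb z'-\mb z\|^2\le1/\rho$ and using \eqref{eq:lelong} gives
\[
Z_q(\mb z,\mb w)\ge\frac{\pi^d}{d!}e^{-(\|\mb w\|+1)^2}\inf q(\mb z'),
\]
with the infimum taken over that ball. This proves (b). In the setting of (c), $\liminf Z_q(\mb z_\rho,\mb w)\ge q(\mb z)\pi^de^{-\|\mb w^\perp\|^2}$. The last display justifies Fatou's lemma in \eqref{eq:FZ}, and (c) follows.

For (a), note that $\E[F_\rho(\rv z)]=I(\rv z;\rv y)-d\log(\rho/(\pi e))$. Replace the posterior density of $\rv z$ by the density on $\mc V$ proportional to $e^{-\|\rv y-\sqrt\rho\mb z'\|^2}$. By nonnegativity of relative entropy,
\[
\E[F_\rho(\rv z)]\ge d\log(\pi e)-n-\E\log q(\rv z)-\E\log Z_1(\rv z,\rv w).
\]
By the upper bound in \eqref{eq:lelong}, $Z_1$ is bounded uniformly in $\rho$, $\mb z$, and $\mb w$, and the tails of its defining integral are uniformly small. Almost surely $\rv z$ is a smooth point, so $Z_1\to\pi^de^{-\|\rv w^\perp\|^2}$. The reverse Fatou lemma proves (a).\hfill\IEEEQED

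\section{Proof of Lemma~\ref{lem:gen}}\label{app:gen}
In this appendix, $\rv h$ denotes the whole fading sequence, and $\rv h'$ is an independent copy. Consider random operators on or between $\ell^2(\Z)$ and $\mc H$ that are measurable, uniformly bounded functions of $(\rv h,\rv h')$. Call such an operator \emph{stationary} if shifting $(\rv h,\rv h')$ conjugates it by the shift. Call a random closed subspace stationary if its projection is. Kernels, closures of ranges, intersections, and orthogonal complements preserve stationarity.

The functional $\tau(\mb T)=\E\tr[\mb T]_{00}$ satisfies $\tau(\mb T^H\mb T)=\tau(\mb T\mb T^H)$, and $\Dim\mc X=\tau(\mb P_{\mc X})$. We use three standard properties of this von Neumann dimension (cf.\ \cite[Ch.~1]{Luck}).
\begin{itemize}
\item[(D1)] Nested stationary subspaces of equal dimension coincide almost surely.
\item[(D2)] $\Dim\mc X=\Dim(\mc X\cap\ker\mb T)+\Dim\overline{\mb T\mc X}$. This follows from the polar decomposition of $\mb T\mb P_{\mc X}$.
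\item[(D3)] If $\|\mb T_t-\mb T\|\to0$ uniformly, then $\liminf\Dim\overline{\ran}\,\mb T_t\ge\Dim\overline{\ran}\,\mb T$. Indeed, $\mb T_t$ is eventually injective on each spectral subspace $\{\mb T^H\mb T\ge\epsilon\}$, and (D2) applies.
\end{itemize}

Suppose first that $\mc W^\perp$ contains a sequence $\bm\xi$ supported on some $[0:J]$, with $\bm\xi_0,\bm\xi_J\ne\mb0$. All its shifts lie in $\mc W^\perp$. So every $(\varphi_k\rv h_k)_k\in\mc U$ satisfies
\[
\sum_{l=0}^J(\bm\xi_l^H\rv h_{k+l})\,\varphi_{k+l}=0\quad\text{for all }k .
\]
The first and last coefficients of this recurrence are almost surely nonzero. Hence $\mc U$ has ordinary dimension at most $J$. Then $\sum_k\E\tr[\mb P_{\mc U}]_{kk}\le J$, and stationarity forces $\Dim\mc U=0$. We may therefore assume that
\begin{equation}\label{eq:nofin}
\mc W^\perp\text{ contains no nonzero sequence of finite support.}
\end{equation}

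For $\mc B\subseteq\Z$, let $\mc H_{\mc B}$ be the sequences in $\mc H$ supported on $\mc B$, and put
\[
\mc L_{\mc B}(\rv h)=\{\mb f\in\mc H_{\mc B}:\mb f_k\in\C\rv h_k\text{ for all }k\}.
\]
For a stationary random set $\mc B$, this subspace has dimension $\Pr[0\in\mc B]$. Let $\mc A=\mc A(\rv h)$ be the set of indices at which some element of $\mc U=\mc U(\rv h)$ is nonzero. Put $a=\Pr[0\in\mc A]$ and $\delta=\Dim\mc U$. Since $\mc U=\mc W\cap\mc L_{\mc A}(\rv h)$, (D2) gives
\begin{equation}\label{eq:adelta}
\Dim\overline{\bPi\mc L_{\mc A}(\rv h)}=a-\delta .
\end{equation}
We will show that $\overline{\bPi\mc L_{\mc A}(\rv h)}=\overline{\bPi\mc H_{\mc A}}$, and then bound the dimension of the latter space from below.

\subsubsection*{Step 1: Square-summable coefficients}
Let $\mc K=\{\varphi\in\ell^2(\Z):(\varphi_k\rv h_k)_k\in\mc W\}$. Its elements are supported on $\mc A$. We claim that for each $k\in\mc A$, some $\varphi\in\mc K$ has $\varphi_k\ne0$.

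The stationary operator $(\mb M\varphi)_k=\varphi_k\rv h_k/(1+\|\rv h_k\|)$ is injective, with dense range in $\mc L_\Z(\rv h)$. By (D2),
\[
\Dim\overline{\mb M\ker(\bPi\mb M)}=\Dim\ker(\bPi\mb M)=1-\Dim\overline{\bPi\mc L_\Z(\rv h)}=\delta .
\]
By (D1), $\mb M\ker(\bPi\mb M)$ is dense in $\mc U$. Its elements have the form $(\varphi_k\rv h_k)_k$ with $\varphi\in\mc K$, which proves the claim.

\subsubsection*{Step 2: Perturbing the fading}
The sequence $\rv h^t=(\rv h+t\rv h')/\sqrt{1+t^2}$ has the law of $\rv h$, so $\Dim\mc U(\rv h^t)=\delta$. Put $e_t=\Pr[0\in\mc A(\rv h^t)\setminus\mc A]$. Then $e_t\to0$ as $t\to0$. To see this, approximate the indicator of $\{0\in\mc A\}$ in $L^1$ by a bounded continuous function of finitely many $\rv h_k$, and use the equality of laws.

Restriction to $\Z\setminus\mc A$ maps $\mc U(\rv h^t)$ into a subspace of dimension $e_t$. By (D2), $\Dim(\mc W\cap\mc L_{\mc A}(\rv h^t))\ge\delta-e_t$, and hence
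\begin{equation}\label{eq:pert}
\Dim\overline{\bPi\mc L_{\mc A}(\rv h^t)}\le a-\delta+e_t .
\end{equation}
Let $g_k=1/(1+\|\rv h_k\|+\|\rv h_k'\|)$ for $k\in\mc A$, and $g_k=0$ otherwise. Define stationary operators from $\ell^2(\Z)$ to $\mc H$ by
\[
\mb K_0\varphi=\bPi(g_k\varphi_k\rv h_k)_k,\qquad\mb K_1\varphi=\bPi(g_k\varphi_k\rv h_k')_k .
\]
The closure of the range of $\mb K_0+t\mb K_1$ is $\overline{\bPi\mc L_{\mc A}(\rv h^t)}$. If $\mb P$ is the projection onto $\ker\mb K_0$, then
\[
(\mb K_0+t\mb K_1)(\mb I-\mb P+t^{-1}\mb P)=\mb K_0+\mb K_1\mb P+t\mb K_1(\mb I-\mb P)\longrightarrow\mb K_0+\mb K_1\mb P
\]
in norm as $t\to0$. The range of the limit is $\ran\mb K_0+\mb K_1\ker\mb K_0$. By (D3) and \eqref{eq:pert}, its closure has dimension at most $a-\delta$. By \eqref{eq:adelta} and (D1), we conclude that almost surely
\begin{equation}\label{eq:flanders}
\mb K_1\ker\mb K_0\subseteq\overline{\ran}\,\mb K_0=\overline{\bPi\mc L_{\mc A}(\rv h)} .
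\end{equation}

\subsubsection*{Step 3: An invariance property}
Let $\mc C=\mc W^\perp\cap\mc L_{\mc A}(\rv h)^\perp$. This is the orthogonal complement of $\bPi\mc L_{\mc A}(\rv h)$ in $\mc W^\perp$. The spaces $\mc C$ and $\mc K$ depend only on $\rv h$. By Fubini's theorem, for almost every realization of $\rv h$, \eqref{eq:flanders} holds for almost every $\rv h'$. Fix such a realization, and fix $\bm\xi\in\mc C$ and $\varphi\in\mc K$.

Almost surely $(\varphi_k\rv h_k')_k\in\mc H$, since its squared norm has finite mean. The sequence equal to $\varphi_k/g_k$ on $\mc A$ and to zero elsewhere is then square summable, and it lies in $\ker\mb K_0$. By \eqref{eq:flanders},
\[
\sum_k\bm\eta_k^H\rv h_k'=0\quad\text{almost surely},\qquad\bm\eta_k=\varphi_k^*\bm\xi_k .
\]
The sequence $\bm\eta$ is absolutely summable. The variance of the sum is therefore $\int\hat{\bm\eta}(\nu)^H\mb S(\nu)\hat{\bm\eta}(\nu)\,d\nu$, where $\hat{\bm\eta}$ is the Fourier transform of $\bm\eta$. As this variance is zero, $\bm\eta\in\mc W^\perp$. Also $\bm\eta_k\perp\rv h_k$ for $k\in\mc A$, so $\bm\eta\in\mc C$. Thus $\mc C$ is invariant under multiplication by $\varphi^*$, for every $\varphi\in\mc K$.

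\subsubsection*{Step 4: The elements of $\mc C$ vanish on $\mc A$}
Suppose that $\bm\xi\in\mc C$ and $\bm\xi_k\ne\mb0$ for some $k\in\mc A$. By Step 1, there is $\varphi\in\mc K$ with $\varphi_k\ne0$. Since $\varphi_l\to0$ as $|l|\to\infty$, we can scale $\varphi$ so that $|\varphi_l|\le1$ on the support of $\bm\xi$, with $\varphi_l=1$ at some point of that support.

By Step 3, the sequences $\big(J^{-1}\sum_{i=1}^J(\varphi_l^*)^i\bm\xi_l\big)_l$ belong to $\mc C$. As $J\to\infty$, they converge in $\mc H$ to the restriction of $\bm\xi$ to the finite set $\{l:\varphi_l=1\}$. This limit is a nonzero element of $\mc W^\perp$ of finite support, contradicting \eqref{eq:nofin}.

\subsubsection*{Step 5: Counting dimensions}
By Step 4, $\mc C=\mc W^\perp\cap\mc H_{\mc A}^\perp$. Taking complements in $\mc W^\perp$ gives $\overline{\bPi\mc L_{\mc A}(\rv h)}=\overline{\bPi\mc H_{\mc A}}$. Let $\mb P_{\mc A}$ be the projection onto $\mc H_{\mc A}$. The positive contraction $\bPi\mb P_{\mc A}\bPi$ has its range in $\bPi\mc H_{\mc A}$. Therefore \eqref{eq:adelta} yields
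\[
a-\delta\ge\tau(\bPi\mb P_{\mc A}\bPi)=\tau(\mb P_{\mc A}\bPi\mb P_{\mc A})=a\tr[\bPi]_{00}=a\beta .
\]
Hence $\delta\le a(1-\beta)\le(1-\beta)^+$.\hfill\IEEEQED

\end{document}
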